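\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\LL}{\mathcal L}
\newcommand{\DD}{\mathcal D}
\newcommand{\KK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Sharp smoothing effect under arbitrary time degeneracy]{Sharp smoothing effect for Schr\"odinger operators with arbitrary time degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Schr\"odinger operators whose second order part depends on time in an arbitrary way. It may vanish, change sign infinitely often, lose rank, or be a white noise. We give a necessary and sufficient condition for the Kato smoothing effect, and show that it also characterizes the size of the complex first order terms for which the Cauchy problem is well-posed. Under the same condition we solve equations with derivative nonlinearities for large data in $H^s(\R^n)$, $s>n/2$, without spatial weights.
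\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the smoothing effect for the operators
\begin{equation}\label{op}
\LL_A=i\partial_t+\sum_{j,k=1}^nA_{jk}'(t)\partial_j\partial_k+b(t,x)\cdot\nabla,\qquad (t,x)\in[0,T]\times\R^n .
\end{equation}
Here $b$ is complex valued and $A$ is \emph{any} continuous path of real symmetric matrices with $A(0)=0$. Equations are understood in Duhamel form, so $A$ need not be differentiable.

Federico and Staffilani \cite{FS} treated $A'(t)=t^\alpha I$, $\alpha>0$, assuming
\[
|\partial_x^\gamma b(t,x)|\lesssim t^\alpha\la x\ra^{-\sigma-|\gamma|},\qquad\sigma>1 .
\]
Their main theorem gives well-posedness in $H^s$ and, with the weight $t^\alpha\la x\ra^{-\sigma}$, a gain of half a derivative over the datum and of one derivative over the source. They used it to solve $\LL_Au=\pm t^\beta u^{2k}\sum_j\partial_ju$, $\beta\ge\alpha$, in weighted Sobolev spaces of order $s>n+4N+3$, where $\sigma=2N$. They also suggested replacing $t^\alpha$ by a function $g(t)$ of constant sign.

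For $A'=g(t)I$ with $g$ of constant sign one can take $\int_0^tg$ as a new time. This leads back to the nondegenerate theory of Mizohata \cite{M}, Doi \cite{D} and Kenig, Ponce and Vega \cite{KPV}. In general there is no such reduction, and the commutator in Doi's method has no sign. In fact the expected condition $|\partial_x^\gamma b|\lesssim|g(t)|\la x\ra^{-\sigma}$ turns out to be sufficient for $g=t^\alpha(\frac12+\sin\frac1t)$ and insufficient for $g=t^\alpha\sin\frac1t$.

What matters is how long a classical trajectory stays in a ball. For $0\le\theta\in L^1(0,T)$ the relevant condition is
\begin{equation}\tag{C}\label{C}
\int_{\{t\in[0,T]:\ |A(t)e-y|\le r\}}\theta(t)\,dt\le Cr\qquad\text{for all } |e|=1,\ y\in\R^n,\ r>0 .
\end{equation}
We show that the estimates of \cite{FS} hold for \eqref{op}, with $\theta$ in place of $t^\alpha$, if and only if \eqref{C} holds.

Let us describe the closest earlier work. Cicognani and Reissig \cite{CR} found Levi conditions for Sobolev and Gevrey well-posedness when $A'=g(t)I$ with $g\sim t^\alpha$. Federico and Ruzhansky \cite{FR} proved homogeneous smoothing estimates for $b\equiv0$ and a scalar factor $g(t)$ with finitely many zeros. They allow infinitely many zeros at the price of an additional summable damping factor. Irregular scalar modulations of the dispersion are studied by Chouk and Gubinelli \cite{CG} and by Robert \cite{R}, who transfers free space-time estimates by the occupation time formula. When $A$ is scalar, that formula already shows that \eqref{C} gives the homogeneous estimate for $b\equiv0$. It does not give the retarded estimate with a gain of one derivative, nor does it control a large $b$.

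For $A(t)=tI$, Bejenaru and Tataru \cite{BT} treated large smooth perturbations which are integrable along the free flow. They solved equations with quadratic derivative nonlinearities for $s>n/2$, in spaces with additional decay. For cubic nonlinearities in $H^s$, the much wider quasilinear theory requires $s>(n+3)/2$ for large data \cite{MMT} and $s>(n+1)/2$ for small data \cite{IT}. See \cite{PT} for the ultrahyperbolic case and \cite{KO} for a sharp criterion on the nonlinearity when $n=1$. All of these works concern nondegenerate dispersion.

Our method owes its main ideas to \cite{BT}. These are the use of wave packet spaces, the exponential correction along each packet after a rescaling, and the transfer of the low frequencies of the datum to the linear operator. Windows which evolve with the free flow are used by Kato and Ito \cite{KI}. For $A(t)=tI$ and smooth $b$ we regard the sufficiency of our linear conditions as known. The contribution here is an exact characterization for every path $A$, its extension to rough and anisotropic $b$, and the nonlinear theorem under \eqref{C} alone.

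\subsection*{Notations}
We write $D=-i\nabla$, $\Lambda^s=\la D\ra^s$ and $\|u\|_s=\|\Lambda^su\|_{L^2}$. The free propagator is
\[
W(t,\tau)=e^{-i(A(t)-A(\tau))D\cdot D},\qquad W(t)=W(t,0).
\]
A solution of $\LL_Au=if$, $u(0)=u_0$, is a function $u\in C([0,T];H^s)$ such that
\begin{equation}\label{IVP}
u(t)=W(t)u_0+\int_0^tW(t,\tau)\,(ib\cdot\nabla u+f)(\tau)\,d\tau,
\end{equation}
with integrand in $L^1_tH^r_x$ for some $r\in\R$.

A \emph{weight} is a measurable function $w\ge0$ on $[0,T]\times\R^n$ such that
\begin{equation}\label{weight}
w(t,x)\le C_0\la x-y\ra^{N_0}w(t,y),\qquad w(t,x)\le\kappa(t),\quad\kappa\in L^1(0,T).
\end{equation}
When we divide by $w$ we set $0/0=0$ and $c/0=\infty$ for $c>0$. A \emph{gain} is a smooth function $\mu(\xi)>0$ with $|\partial^\gamma\mu|\le C_\gamma\mu$ for all $\gamma$ and $\mu(\xi)\lesssim\la\xi-\eta\ra^{N}\mu(\eta)$ for some $N$. Examples are $\la\xi\ra^r$ and $\la\xi_j\ra^r$. We put
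\[
M(w,\mu)=\sup_{x,\xi\in\R^n}\ \mu(\xi)\int_0^Tw(t,x+2A(t)\xi)\,dt .
\]
We say that $\LL_A$ satisfies the \emph{energy inequality} in $H^s$ if there is $C$ such that every solution on any $[0,t]\subset[0,T]$ obeys
\[
\|u(t)\|_s\le C\Big(\|u_0\|_s+\int_0^t\|f(\tau)\|_s\,d\tau\Big).
\]

\subsection*{Main result}
\begin{theorem}\label{main}
Let $s\in\R$, $\sigma>1$, $\lambda(x)=\la x\ra^{-\sigma}$ and $0\le\theta\in L^1(0,T)$. The following are equivalent.
\begin{itemize}
\item[(a)] Condition \eqref{C} holds.
\item[(b)] $\int_0^T\!\int\theta\lambda\,|\Lambda^{s+1/2}W(t)u_0|^2\,dx\,dt\lesssim\|u_0\|_s^2$ for all $u_0\in H^s$.
\item[(c)] For every measurable $b$ with $|\partial_x^\gamma b|\le C_\gamma\theta\lambda$ for all $\gamma$, the operator $\LL_A$ satisfies the energy inequality in $H^s$.
\item[(d)] For every such $b$, and all $u_0$ and $f=f_1+f_2$ for which the right side below is finite, \eqref{IVP} has a unique solution $u\in C([0,T];H^s)$, and
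\begin{multline*}
\sup_{0\le t\le T}\|u(t)\|_s^2+\int_0^T\!\!\int\theta\lambda\,|\Lambda^{s+1/2}u|^2\,dx\,dt\\
\lesssim\|u_0\|_s^2+\|f_1\|_{L^1_tH^s_x}^2+\int_0^T\!\!\int\frac{|\Lambda^{s-1/2}f_2|^2}{\theta\lambda}\,dx\,dt .
\end{multline*}
\end{itemize}
\end{theorem}

For $A'=t^\alpha I$ and $\theta=t^\alpha$, statement (d) contains the three estimates of the main theorem of \cite{FS}. Theorem \ref{main} follows from three results for general weights.

\subsection*{Case $b\equiv0$}
\begin{theorem}\label{free}
For every weight $w$ and gain $\mu$,
\[
\sup_{\|u_0\|_0=1}\int_0^T\!\!\int w\,|\mu(D)^{1/2}W(t)u_0|^2\,dx\,dt\sim M(w,\mu).
\]
\end{theorem}

\subsection*{Case $b\not\equiv0$}
Fix a real $\zeta\in C_c^\infty(\{|x|<2\})$ equal to $1$ for $|x|\le1$. For $j=1,\dots,n$ let $\nu_j$ be either $\la\xi\ra$ or $\la\xi_j\ra$. Let $\mathcal H_j$ be the Hilbert space with norm $\|\nu_j(D)^{-1/2}v\|_s$, and let $\|c\|_{\mathcal M_j}$ be the norm of multiplication by $c$ on $\mathcal H_j$. We assume that $b$ is measurable, and that there are weights $w_j$ and a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
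\begin{equation}\tag{H}\label{H}
\begin{gathered}
M(w_j,\nu_j)<\infty,\qquad |b_j|\le w_j,\\
\big\|\zeta(\cdot-x)\big(b_j(t,\cdot+h)-b_j(t,\cdot)\big)\big\|_{\mathcal M_j}\le\omega(|h|)\,w_j(t,x),\qquad|h|\le1 .
\end{gathered}
\end{equation}
The last line holds for every $s$ if $|\partial_x^\gamma b_j|\le C_\gamma w_j$ for all $\gamma$. If $\nu_j=\la\xi\ra$, it is enough that $\|b_j(t)\|_{C^r(B(x,1))}\lesssim w_j(t,x)$ for one H\"older exponent $r>|s-\frac12|$.

\begin{theorem}\label{linear}
Let $s\in\R$ and assume \eqref{H}. Suppose that $M(w,\mu)$ and $M(w',\mu')$ are finite. For all $u_0$ and $f=f_1+f_2$ for which the right side below is finite, \eqref{IVP} has a solution with
\begin{multline*}
\sup_{0\le t\le T}\|u(t)\|_s^2+\int_0^T\!\!\int w\,|\mu(D)^{1/2}\Lambda^su|^2\,dx\,dt\\
\lesssim\|u_0\|_s^2+\|f_1\|_{L^1_tH^s_x}^2+\int_0^T\!\!\int\frac{|\mu'(D)^{-1/2}\Lambda^sf_2|^2}{w'}\,dx\,dt .
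\end{multline*}
It is the only solution with $w_j^{1/2}\nu_j(D)^{1/2}\Lambda^su\in L^2_{t,x}$ for all $j$. If $|\partial_x^\gamma b_j|\le C_\gamma w_j$ for all $\gamma$ and $j$, it is the only solution in $C([0,T];H^s)$.
\end{theorem}

The condition on the size of each $b_j$ cannot be weakened.

\begin{theorem}\label{sharp}
Let $w$ be a weight with $M(w,\la\xi_j\ra)=\infty$. There is a real $b$, whose only nonzero component is $b_j$, such that $|\partial_x^\gamma b_j|\le C_\gamma w$ for all $\gamma$ and the energy inequality fails in every $H^s$.
\end{theorem}

\subsection*{Local well-posedness}
Consider
\begin{equation}\label{NL}
\LL_Au=P(t,u,\bar u)\cdot\nabla u+Q(u,\bar u),\qquad u(0)=u_0 .
\end{equation}
Here $P$ is a $\mathbb C^n$-valued polynomial in $u,\bar u$ whose monomials have degree at least two. Its coefficients are measurable functions of $t$ bounded by $C\theta(t)$. The polynomial $Q$ has no constant term. The space $X^s\subset C_tH^s_x$ is defined in Section \ref{sec2}.

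\begin{theorem}\label{nonlinear}
Let $s>n/2$.
\begin{itemize}
\item[(i)] Assume \eqref{C}, and let $|\partial_x^\gamma b|\le C_\gamma w_0$ for all $\gamma$, where $M(w_0,\la\xi\ra)<\infty$. For every $R>0$ there is $T'>0$ such that \eqref{NL} has a unique solution $u\in X^s([0,T'])$ whenever $\|u_0\|_s<R$. The map $u_0\mapsto u$ is real analytic. Moreover $w^{1/2}\mu(D)^{1/2}\Lambda^su\in L^2([0,T']\times\R^n)$ whenever $M(w,\mu)<\infty$.
\item[(ii)] Let $b\equiv0$ and let $d\ge2$ be an integer. Suppose that, for each $e$ in a basis of $\R^n$, the equation $\LL_Au=\theta(t)u^d\,e\cdot\nabla u$ has a $C^{d+1}$ solution map from a neighborhood of $0$ in $H^s$ to $C([0,T];H^s)$ which sends $0$ to $0$. Then \eqref{C} holds. If $A(t)$ is a multiple of the identity for all $t$, one vector $e\ne0$ is enough.
\end{itemize}
\end{theorem}

Thus the derivative equation of \cite{FS} is locally well-posed in unweighted $H^s$ for all $s>n/2$. The restriction $\beta\ge\alpha$ made there is necessary for a smooth solution map.

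The paper is organized as follows. Section \ref{sec2} introduces the function spaces and proves Theorem \ref{free}. Section \ref{sec3} proves Theorems \ref{linear}, \ref{sharp} and \ref{main}. Section \ref{sec4} proves Theorem \ref{nonlinear}. Section \ref{sec5} gives examples and states the limits of the results. Two lemmas on the wave packet transform are in the Appendix.

\section{The case $b\equiv0$: smoothing properties}\label{sec2}

For $g\in\mathcal S(\R^n)$, $z=(x,\xi)$ and $\rho>0$ put
\[
g_z(y)=e^{i(y-x)\cdot\xi}g(y-x),\qquad g^\rho(y)=\rho^{-n/2}g(y/\rho),\qquad V_gu(z)=(2\pi)^{-n/2}\la u,g_z\ra .
\]
If $\|g\|_0=1$, then $V_g:L^2(\R^n)\to L^2(\R^{2n})$ is an isometry. Let $\Phi_t(x,\xi)=(x+2A(t)\xi,\xi)$. This map preserves Lebesgue measure, and taking Fourier transforms gives
\begin{equation}\label{cov}
W(t)g_z=e^{iA(t)\xi\cdot\xi}\,(W(t)g)_{\Phi_tz}.
\end{equation}
For $0<\rho\le1$ we call a function $m\ge0$ on $\R^{2n}$ \emph{$\rho$-temperate} if
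\[
m(x,\xi)\le C(1+|x-y|+\rho|\xi-\eta|)^{N}m(y,\eta).
\]
When $\rho=1$ we say \emph{temperate}. We write $\|F\|_{L^2(m)}^2=\int m|F|^2dz$.

Fix $\psi$ with $\widehat\psi\in C_c^\infty(\{|\xi|<1\})$ and $\|\psi\|_0=1$. For $I=[t_0,t_1]\subset[0,T]$ set $\tilde u(t,z)=V_\psi(W(t)^{-1}u(t))(z)$ and
\[
\|u\|_{X^s}=\Big\|\la\xi\ra^s\sup_{t\in I}|\tilde u(t,z)|\Big\|_{L^2_z},\qquad
\|f\|_{Y^s}=\Big\|\la\xi\ra^s\int_I|\tilde f(t,z)|\,dt\Big\|_{L^2_z}.
\]
These are simplified versions of the norms in \cite{BT}. The Banach space $X^s(I)$ consists of the $u\in C(I;H^s)$ with finite norm. The space $Y^s(I)$ consists of the $f\in\bigcup_rL^1(I;H^r)$ with finite norm. We write $\DD f(t)=\int_{t_0}^tW(t,\tau)f(\tau)\,d\tau$.

If $m(t,\cdot)$ is temperate uniformly in $t$, put
\[
\|u\|_{s,m}^2=\int_I\|V_\psi\Lambda^su(t)\|_{L^2(m(t,\cdot))}^2\,dt,\qquad[m]=\sup_z\int_Im(t,\Phi_tz)\,dt .
\]
The windows $W(t)\psi$ form a bounded subset of $\mathcal S$. Hence \eqref{cov} and Lemma \ref{A1} give, uniformly in $t$,
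\begin{equation}\label{fixed}
\|V_\psi\Lambda^su(t)\|_{L^2(m(t,\cdot))}^2\sim\int m(t,\Phi_tz)\la\xi\ra^{2s}|\tilde u(t,z)|^2\,dz .
\end{equation}
By the same lemma, for $m=(w\mu)^{\pm1}$,
\begin{equation}\label{phys}
\|V_\psi\Lambda^su(t)\|_{L^2(m(t,\cdot))}^2\sim\int w^{\pm1}|\mu(D)^{\pm1/2}\Lambda^su(t)|^2\,dx .
\end{equation}
Note that $\|f\|_{s,1/(w\mu)}<\infty$ implies $f\in L^1(I;H^r)$ for some $r$, since $w\le\kappa\in L^1$.

\begin{lemma}\label{XY}
The operator $\DD$ maps $Y^s(I)$ to $X^s(I)$. With constants independent of $I$,
\begin{gather*}
\sup_I\|u(t)\|_s\lesssim\|u\|_{X^s},\qquad\|W(\cdot,t_0)u_0\|_{X^s}\lesssim\|u_0\|_s,\qquad
\|\DD f\|_{X^s}\le\|f\|_{Y^s}\lesssim\|f\|_{L^1_tH^s_x},\\
\|u\|_{s,m}\lesssim[m]^{1/2}\|u\|_{X^s},\qquad\|f\|_{Y^s}\lesssim[m]^{1/2}\|f\|_{s,1/m}.
\end{gather*}
\end{lemma}

\begin{proof}
The first line follows from \eqref{fixed} with $m=1$, the identity $\widetilde{\DD f}=\int_{t_0}^t\tilde f\,d\tau$, and Minkowski's inequality. Continuity of $\DD f$ in $H^s$ follows by dominated convergence. The bound on $\|u\|_{s,m}$ is \eqref{fixed} integrated in $t$. For the last bound use
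\[
\Big(\int_I|\tilde f|\,dt\Big)^2\le[m]\int_I\frac{|\tilde f(t,z)|^2}{m(t,\Phi_tz)}\,dt
\]
and then \eqref{fixed} for $1/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Let $G(z)=\mu(\xi)\int_0^Tw(t,x+2A(t)\xi)\,dt$. Since $A$ is bounded, $G$ is temperate. By \eqref{fixed} and \eqref{phys}, the integral in the theorem is comparable to $\int G|V_\psi u_0|^2dz$, which is at most $\sup G$. For $u_0=\psi_{z_0}$, the function $|V_\psi u_0(z)|$ is a fixed nonzero function of $z-z_0$. The integral is then at least $cG(z_0)$.
\end{proof}

\begin{lemma}\label{CM}
For every $\sigma>1$, condition \eqref{C} is equivalent to $M(\theta\la x\ra^{-\sigma},\la\xi\ra)<\infty$, and also to
\begin{equation}\label{ball}
\sup_{x,\xi}\ |\xi|\int_{\{|x+2A(t)\xi|\le1\}}\theta\,dt<\infty .
\end{equation}
\end{lemma}

\begin{proof}
Finiteness of $M$ implies \eqref{ball}. The choice $\xi=e/(2r)$, $x=-y/r$ turns \eqref{ball} into \eqref{C}. Under \eqref{C}, the set $\{t:|x+2A(t)\xi|\le2^k\}$ has $\theta\,dt$-measure $O(2^k/\la\xi\ra)$, where for $|\xi|\le1$ we use $\theta\in L^1$. Multiplying by $2^{-k\sigma}$ and summing over $k\ge0$ shows that $M$ is finite.
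\end{proof}

\section{The case $b\not\equiv0$: smoothing estimates}\label{sec3}

Assume \eqref{H} and put $m_j=w_j\nu_j$. Fix a real $\chi\in C_c^\infty(\{|x|<1\})$ with $\|\chi\|_0=1$.

\begin{lemma}\label{mult}
If $\|\zeta(\cdot-x)c(t)\|_{\mathcal M_j}\le w_j(t,x)$ for all $t,x$, then $\|c\,\partial_ju\|_{s,1/m_j}\lesssim\|u\|_{s,m_j}$.
\end{lemma}

\begin{proof}
By Plancherel, $\int\nu_j^{-1}\la\xi\ra^{2s}|V_\chi v(x,\xi)|^2d\xi=\|\chi(\cdot-x)v\|_{\mathcal H_j}^2$. Since $\chi=\zeta\chi$, at each time
\[
\int\frac{\la\xi\ra^{2s}}{w_j\nu_j}\,|V_\chi(c\,\partial_ju)|^2\,dz\le\int\frac{w_j\la\xi\ra^{2s}}{\nu_j}\,|V_\chi\partial_ju|^2\,dz .
\]
Now use $V_\chi\partial_ju=i\xi_jV_\chi u-V_{\partial_j\chi}u$, the bound $\la\xi_j\ra\le\nu_j$, and Lemma \ref{A1}.
\end{proof}

For $0<\delta\le1$ let $b^\delta$ be the convolution in $x$ of $b$ with $\delta^{-n}\chi^2(\cdot/\delta)$. By \eqref{weight} and \eqref{H},
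\begin{equation}\label{moll}
|b_j^\delta|\le Cw_j,\qquad|\partial_x^\gamma b_j^\delta|\le C_{\gamma,\delta}w_j,\qquad
\|\zeta(\cdot-x)(b_j-b_j^\delta)(t)\|_{\mathcal M_j}\le\omega(\delta)w_j(t,x).
\end{equation}
Test functions multiply $\mathcal H_j$. So \eqref{moll} with $\delta=1$ shows that Lemma \ref{mult} applies to a constant multiple of $b_j$. By Lemma \ref{XY}, the operator
\[
\KK_bu=\DD(ib\cdot\nabla u)
\]
is bounded on $X^s(I)$. Its norm need not be small when $I$ is short.

Let $\kappa\ge1$ be an integrable function of $t$ which bounds all the $w_j$. We call $I=[t_0,t_1]$ \emph{$\rho$-short} if
\[
\sup_{t\in I}|A(t)-A(t_0)|\le\rho^2,\qquad\int_I\kappa\,dt\le\rho^2 .
\]
For each $\rho$, the interval $[0,T]$ splits into finitely many $\rho$-short intervals.

\begin{proposition}\label{inverse}
There are $\rho\in(0,1]$ and $C$ such that, on every $\rho$-short interval $I$, the operator $1-\KK_b$ is invertible on $X^s(I)$ with inverse of norm at most $C$. Both constants depend only on $n$, $s$, $\sup|A|$, $\omega$, the constants $C_0,N_0$ of the $w_j$, and an upper bound $M$ for $\sum_jM(w_j,\nu_j)$.
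\end{proposition}

\begin{proof}
Below, $C$ is independent of $\delta$ and $\rho$, and $C_\delta$ is independent of $\rho$. Put
\[
m(t,x,\xi)=\rho^{-2}\kappa(t)+\sum_jw_j(t,x)\nu_j(\xi).
\]
Then $[m]\le1+M$. Moreover
\[
w_j\nu_j(\xi)\le w_j\nu_j(\eta)+\rho|\xi-\eta|\cdot\rho^{-2}\kappa .
\]
Hence $m(t,\cdot)$ and $1/m(t,\cdot)$ are $\rho$-temperate, uniformly in $t$ and $\rho$.

We first show that, for a suitable $\rho$,
\begin{equation}\label{key}
u\in X^s(I),\quad u=\DD(ib\cdot\nabla u+f)\quad\Longrightarrow\quad\|u\|_{s,m}\le C\|f\|_{s,1/m}.
\end{equation}

\emph{Step 1: reduction to smooth coefficients and $s=0$.}
The function $v=\Lambda^su$ satisfies $v=\DD(ib^\delta\cdot\nabla v+F)$, where
\[
F=\Lambda^sf+i\Lambda^s\big((b-b^\delta)\cdot\nabla u\big)+i[\Lambda^s,b^\delta\cdot\nabla]u .
\]
The symbolic calculus gives $\|[\Lambda^s,b^\delta\cdot\nabla]u(t)\|_0\le C_\delta\kappa(t)\|u(t)\|_s$. We use $m\ge\rho^{-2}\kappa$ for this term, and $m\ge m_j$ together with Lemma \ref{mult} for the middle one. This gives
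\begin{equation}\label{F}
\|F\|_{0,1/m}\le\|f\|_{s,1/m}+\big(C\omega(\delta)+C_\delta\rho^2\big)\|u\|_{s,m}.
\end{equation}

\emph{Step 2: freezing the coefficient on a packet of width $\rho$.}
Let $g=g(t)=W(t,t_0)\chi^\rho$. Then $g=h^\rho$ with
\[
h=e^{-i\rho^{-2}(A(t)-A(t_0))D\cdot D}\chi .
\]
Since $I$ is $\rho$-short, $h$ stays in a fixed bounded subset of $\mathcal S$. Integration by parts gives
\begin{gather*}
V_g(ib^\delta\cdot\nabla v)(x,\xi)=-b^\delta(t,x)\cdot\xi\,V_gv(x,\xi)+E(t,x,\xi),\\
E=-\sum_j\big(\xi_jV_{G_j^\rho}v+i\rho^{-1}V_{H_j^\rho}v\big),
\end{gather*}
with the $(t,x)$-dependent windows
\[
G_j(y)=\overline{\big(b_j^\delta(t,x+\rho y)-b_j^\delta(t,x)\big)}\,h(y),\qquad
H_j(y)=\partial_{y_j}\Big(\overline{b_j^\delta(t,x+\rho y)}\,h(y)\Big).
\]
By \eqref{weight} and \eqref{moll}, the functions $G_j/(\rho w_j(t,x))$ and $H_j/\kappa(t)$ lie in a bounded subset of $\mathcal S$ which depends on $\delta$ but not on $t,x,\rho$. Both $\rho w_j|\xi_j|$ and $\rho^{-1}\kappa$ are at most $\rho m$. Lemma \ref{A1}(i) therefore gives, at each time,
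\begin{equation}\label{E}
\|E\|_{L^2(1/m)}\le C_\delta\,\rho\,\|V_gv\|_{L^2(m)} .
\end{equation}

\emph{Step 3: integration along trajectories.}
Let $z_t=(x_t,\xi)=\Phi_t\Phi_{t_0}^{-1}z$ and
\[
U(t,z)=(2\pi)^{-n/2}\la v(t),W(t,t_0)(\chi^\rho)_z\ra .
\]
By \eqref{cov}, $U(t,z)$ equals $V_{g(t)}v(t)(z_t)$ up to a factor of modulus one. By the Duhamel formula for $v$, it is absolutely continuous in $t$ and vanishes at $t_0$. By Step 2,
\[
\big|\partial_tU+b^\delta(t,x_t)\cdot\xi\,U\big|=|E+V_gF|(t,z_t).
\]
Since $\int_I|b^\delta(t,x_t)\cdot\xi|\,dt\le CM$, Gronwall's inequality gives
\[
\sup_{t\in I}|U(t,z)|\le e^{CM}\int_I|E+V_gF|(t,z_t)\,dt .
\]
By Cauchy--Schwarz,
\[
\int_Im(t,z_t)|U(t,z)|^2\,dt\le[m]^2e^{2CM}\int_I\frac{|E+V_gF|^2}{m}(t,z_t)\,dt .
\]
Integrate in $z$ and use \eqref{E}. Then pass from the window $g$ to the window $\psi$ by Lemma \ref{A2}, whose constants do not depend on $\rho$. With \eqref{F} we obtain
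\[
\|u\|_{s,m}\le C\|f\|_{s,1/m}+\big(C\omega(\delta)+C_\delta\rho\big)\|u\|_{s,m}.
\]
The left side is finite by Lemma \ref{XY}. Choosing first $\delta$ and then $\rho$ small proves \eqref{key}.

\emph{Step 4: invertibility.}
Let $u\in X^s(I)$ and $u_1=(1-\KK_b)u$. Then $u-u_1$ solves the equation in \eqref{key} with $f=ib\cdot\nabla u_1$. So \eqref{key} and Lemma \ref{mult} give $\|u\|_{s,m}\lesssim\|u_1\|_{s,m}\lesssim\|u_1\|_{X^s}$. Consequently
\[
\|u\|_{X^s}\le\|u_1\|_{X^s}+C\|b\cdot\nabla u\|_{s,1/m}\lesssim\|(1-\KK_b)u\|_{X^s}.
\]
The same bound holds for $\tau b$, uniformly in $\tau\in[0,1]$. The method of continuity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
Split $[0,T]$ into finitely many $\rho$-short intervals. On each of them in turn, solve $(1-\KK_b)u=W(\cdot,t_0)u(t_0)+\DD f$. This gives a unique solution in $X^s([0,T])$, and
\[
\|u\|_{X^s}\lesssim\|u_0\|_s+\|f\|_{Y^s}.
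\]
The stated estimate follows from Lemma \ref{XY} and \eqref{phys}.

If a solution has $\|u\|_{s,m_j}<\infty$ for all $j$, then $b\cdot\nabla u\in Y^s$ by Lemmas \ref{mult} and \ref{XY}. Hence $u\in X^s$, which proves the first uniqueness claim.

Finally let $|\partial_x^\gamma b_j|\le C_\gamma w_j$, and let $u\in C([0,T];H^s)$ be a solution with $u_0=0$ and $f=0$. Then $b\cdot\nabla u\in L^1_tH^{s-1}_x$, so $u\in X^{s-1}$. Since \eqref{H} also holds with $s-1$ in place of $s$, we get $u=0$.
\end{proof}

The next proof adapts Mizohata's wave packet argument \cite{M}.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $w_*=w*_x\chi^2$. Then $w_*\sim w$ and $|\partial_x^\gamma w_*|\le C_\gamma w$. Because $w\le\kappa\in L^1$, there is a sign $\pm$ for which
\[
\sup_{x,\ \pm\xi_j>0}|\xi_j|\int_0^Tw_*(t,x+2A(t)\xi)\,dt=\infty .
\]
Take $b_j=\mp w_*$.

Fix $L>1$ and $\rho\in(0,1]$. The supremum is still infinite on one interval of a finite partition into $\rho$-short intervals. After shortening that interval, we find a $\rho$-short $I=[t_0,t_1]$ and a trajectory $z_t=(x_t,\xi)=\Phi_t\Phi_{t_0}^{-1}z$ such that
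\[
\Gamma(t)=-\int_{t_0}^tb(\tau,x_\tau)\cdot\xi\,d\tau
\]
is nondecreasing and $\Gamma(t_1)=L$.

Let $p(t)=W(t,t_0)(\chi^\rho)_z$. As in Step 2 above, $p(t)$ is a unimodular multiple of $(h^\rho)_{z_t}$ with $h$ bounded in $\mathcal S$. Hence
\[
ib\cdot\nabla p=\Gamma'p+r,\qquad\|r(t)\|_0\lesssim\rho\,\Gamma'(t)+\rho^{-1}\kappa(t).
\]
Set $u=(e^\Gamma-1)\Lambda^{-s}p$ on $I$, and $u=0$ on $[0,t_0]$. Then $u$ solves \eqref{IVP} on $[0,t_1]$ with $u_0=0$ and a source supported in $I$, given by
\[
\Lambda^sf=\Gamma'p-(e^\Gamma-1)r-i[\Lambda^s,b\cdot\nabla]u .
\]
Thus $\|u(t_1)\|_s=e^L-1$, while $\int_0^{t_1}\|f\|_s\,dt\le L+Ce^LL\rho$. Letting $\rho\to0$, the energy inequality would give $e^L-1\lesssim L$ for all $L>1$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{CM}, (a) means that $M(\theta\lambda,\la\xi\ra)<\infty$. Theorem \ref{linear} with $w_j=C\theta\lambda$ then gives (d). Its proof gives the same constant on every $[0,t]$, so (c) holds as well. Clearly (d) implies (b), and (b) implies (a) by Theorem \ref{free}. If (a) fails, then $M(\theta\lambda,\la\xi_j\ra)=\infty$ for some $j$, and (c) fails by Theorem \ref{sharp}.
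\end{proof}

\section{Local well-posedness of the nonlinear Cauchy problem}\label{sec4}

In the two lemmas below we assume \eqref{C}. Functions need only be measurable in time, with finite $X^r$ norms, and the constants do not depend on $I$.

Choose $\varphi\in C_c^\infty((-1,1)^n)$ with $\sum_{k\in\Z^n}\varphi(\xi-k)=1$. For $S\subset\Z^n$ put $u_S=\sum_{k\in S}\varphi(D-k)u$. Then $\widetilde{u_S}(t,x,\xi)$ vanishes unless $\operatorname{dist}(\xi,S)\le\sqrt n+1$. By \eqref{point}, it is bounded by $C_K\la\cdot\ra^{-K}*|\tilde u(t,\cdot)|$, uniformly in $S$. Hence, for any family of disjoint sets $S$,
\begin{equation}\label{orth}
\sum_S\|u_S\|_{X^r}^2\lesssim\|u\|_{X^r}^2 .
\end{equation}
For $N=1,2,4,\dots$ let $u_N=u_{S_N}$, where $S_N=\{k:N\le\la k\ra<2N\}$. In the same way, $\|u_N\|_{X^r}\sim N^r\|u_N\|_{X^0}$ and $\|\nabla u_N\|_{X^0}\lesssim N\|u_N\|_{X^0}$.

\begin{lemma}\label{bil}
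For dyadic $L\le N$,
\[
\|\theta^{1/2}u_Lv_N\|_{L^2(I\times\R^n)}\lesssim L^{n/2}\log(2L)\,N^{-1/2}\|u_L\|_{X^0}\|v_N\|_{X^0}.
\]
\end{lemma}

\begin{proof}
Let $S$ lie in a cube of side $\ell\ge1$. Then $u_S$ is reproduced by convolution with a kernel bounded by $C\ell^n\la\ell y\ra^{-n-1}$. Therefore $|u_S|^2\lesssim\ell^n\la\cdot\ra^{-n-1}*|u_S|^2$. Applying \eqref{phys} and \eqref{fixed} to each factor gives
\[
\int|u_Sv_{S'}|^2dy\lesssim\ell^n\iint\frac{|\widetilde{u_S}(t,z)|^2\,|\widetilde{v_{S'}}(t,z')|^2}{\la x-x'+2A(t)(\xi-\xi')\ra^{n+1}}\,dz\,dz' .
\]
Replace each factor in the numerator by its supremum in $t$, and integrate against $\theta\,dt$. By Lemma \ref{CM} the time integral is $O(\la\xi-\xi'\ra^{-1})$. So
\begin{equation}\label{trans}
\|\theta^{1/2}u_Sv_{S'}\|_{L^2}\lesssim\ell^{n/2}\la\operatorname{dist}(S,S')\ra^{-1/2}\|u_S\|_{X^0}\|v_{S'}\|_{X^0}.
\end{equation}
This proves the lemma when $L\le N/4$.

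When $L\sim N$ we use a Whitney decomposition, as in \cite{TVV}. For dyadic cubes $S,S'$ of side $\ell\ge1$, write $S\sim S'$ if their parents touch and either $\ell=1$ or the cubes themselves do not touch. The products $S\times S'$ with $S\sim S'$ partition $\Z^n\times\Z^n$. Each cube has boundedly many partners, and $\la\operatorname{dist}(S,S')\ra\sim\ell$. Thus
\[
u_Lv_N=\sum_{\ell\lesssim N}\ \sum_{S\sim S'}(u_L)_S(v_N)_{S'} .
\]
By \eqref{trans}, Cauchy--Schwarz and \eqref{orth}, the scale $\ell$ contributes at most a constant times $\ell^{(n-1)/2}\|u_L\|_{X^0}\|v_N\|_{X^0}$. Summing over dyadic $\ell\lesssim N$ gives the claim.
\end{proof}

\begin{lemma}\label{multi}
Let $d\ge2$, $n/2<s_0\le s$ and $|p(t)|\le\theta(t)$. Let $F=p\,u_1\cdots u_d\,\partial_ju_{d+1}$, where any factor may be conjugated. Then
\[
\|F\|_{Y^s}\lesssim\sum_{i=1}^{d+1}\|u_i\|_{X^s}\prod_{l\ne i}\|u_l\|_{X^{s_0}} .
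\]
\end{lemma}

\begin{proof}
Since $H^s$ multiplies $H^{s-1}$, we have $F\in L^1_tH^{s-1}_x$, and the dyadic expansion of $F$ converges in that space.

The norm $\|F\|_{Y^s}$ is the supremum of $\iint|\tilde F|G_0\,dz\,dt$ over bounded, compactly supported $G_0(z)\ge0$ with $\|\la\xi\ra^{-s}G_0\|_{L^2}\le1$. This integral equals $\int_I\la F,v\ra\,dt$, where
\[
v(t)=W(t)V_\psi^*\big(G_0\operatorname{sgn}\tilde F(t,\cdot)\big).
\]
The kernel of $V_\psi V_\psi^*$ decays rapidly off the diagonal, so $\|v\|_{X^{-s}}\lesssim1$.

Localize $v$ at frequency $N_0$ and each $u_l$ at frequency $N_l$. Let $L_1\ge\dots\ge L_{d+2}$ be these frequencies in decreasing order. The contribution vanishes unless $L_1\sim L_2$. Apply Lemma \ref{bil} to the pairs $(L_3,L_1)$ and $(L_4,L_2)$, and estimate the other factors in $L^\infty$ by Bernstein's inequality. The derivative costs at most $L_1$, which is cancelled by $(L_1L_2)^{-1/2}$.

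Let $N_i=\max_{l\ge1}N_l$ and fix $r\in(n/2,s_0)$. Then $N_0\lesssim N_i$ and $L_3\cdots L_{d+2}\le\prod_{l\ne0,i}N_l$. So the contribution is at most a constant times
\[
\Big(\frac{N_0}{N_i}\Big)^s\|v_{N_0}\|_{X^{-s}}\|(u_i)_{N_i}\|_{X^s}\prod_{l\ne0,i}N_l^{r-s_0}\|u_l\|_{X^{s_0}} .
\]
Sum over the $N_l$ with $l\ne0,i$. Then sum over $N_0\lesssim N_i$ by Schur's test and \eqref{orth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinear}(i)]
Fix $s_0\in(n/2,s)$. Let $L\ge1$ be a parameter, and put
\[
\varepsilon=L^{s_0-s},\qquad\phi=\mathbf 1_{\{|D|\le L\}}u_0,\qquad b_\phi=b-P(\phi).
\]
Here $P(\phi)$ stands for $P(t,\phi,\bar\phi)$. Constants $C_R$ do not depend on $L$ or $u_0$.

\emph{Step 1: $b_\phi$ satisfies \eqref{H} uniformly in $L$.}
Let $\phi_y=\zeta((\cdot-y)/4)\phi$ and
\[
q(x)=\int\la x-y\ra^{-n-1}\|\phi_y\|_s^2\,dy .
\]
By Lemma \ref{A1}, $\int\|\phi_y\|_s^2dy\lesssim R^2$. So $\theta q$ is a weight with fixed constants $C_0,N_0$, and $\theta q\lesssim R^2\theta$. By Lemma \ref{CM} and translation invariance, $M(\theta q,\la\xi\ra)\lesssim R^2$.

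If $|x-y|\le1$, then $P(\phi)=P(\phi_y)$ on $B(x,3)$. Since $P$ is at least quadratic, $\|P(\phi_y)\|_s\le C_R\theta\|\phi_y\|_s^2$. Choose $s'$ with $\max(n/2,s-\frac12)<s'<s$. The space $H^{s'}$ embeds in $L^\infty$ and multiplies both $H^{s-1/2}$ and $H^{s_0-1/2}$. Also $\|c(\cdot+h)-c\|_{s'}\lesssim|h|^{s-s'}\|c\|_s$.

Averaging over $|y-x|\le1$, we see that $b_\phi$ satisfies \eqref{H} at both exponents $s$ and $s_0$, with
\[
\nu_j=\la\xi\ra,\qquad w_j=C_R(w_0+\theta q),\qquad\omega(r)=r^{s-s'} .
\]
By Proposition \ref{inverse}, for $T'\le T_0(R)$ the operator $(1-\KK_{b_\phi})^{-1}$ on $X^s([0,T'])$ is bounded by $C_R$ in the norm
\[
\|v\|_*=\|v\|_{X^{s_0}}+\varepsilon\|v\|_{X^s}.
\]

\emph{Step 2: contraction.}
Write $u=\phi+v$. Then \eqref{NL} is equivalent to $v=\Psi(v)$, where
\begin{align*}
(1-\KK_{b_\phi})\Psi(v)={}&W(t)(u_0-\phi)+(W(t)\phi-\phi)-i\DD\big[(P(\phi+v)-P(\phi))\cdot\nabla v\big]\\
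&+i\DD\big[(b-P(\phi+v))\cdot\nabla\phi-Q(\phi+v)\big].
\end{align*}
Let $o(1)$ denote a quantity which tends to $0$ as $T'\to0$, for fixed $R$ and $L$, uniformly in $u_0$. We estimate the four terms for $\|v\|_*\le1$.

The first has norm $O(\varepsilon R)$. For the second, the symbols $|A(t)|^{-1}(e^{iA(t)\xi\cdot\xi}-1)\zeta(\xi/L)$ are bounded in $C_b^\infty$ for fixed $L$. So \eqref{point} gives $\|W(t)\phi-\phi\|_*=o(1)$. In particular $\|\phi\|_*\le C_R$ for small $T'$.

Each monomial in the third term contains $\nabla v$ and at least one factor $v$ or $\bar v$. By Lemma \ref{multi}, used at $s$ and at $s_0$, the corresponding multilinear map is bounded for $\|\cdot\|_*$ uniformly in $\varepsilon$.

In the fourth term $v$ is not differentiated. Since $H^s$ is an algebra and $\|\nabla\phi\|_s\le LR$, the bracket and its Lipschitz constant are $o(1)$ in $L^1_tH^s_x$.

Altogether, for $\|v\|_*,\|v'\|_*\le1$,
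\begin{gather*}
\|\Psi(v)\|_*\le C_R(\varepsilon+\|v\|_*^2)+o(1),\\
\|\Psi(v)-\Psi(v')\|_*\le\big(C_R(\|v\|_*+\|v'\|_*)+o(1)\big)\|v-v'\|_* .
\end{gather*}
Choose $L=L(R)$ large and then $T'=T'(R)$ small. Then $\Psi$ is a contraction of the ball $\|v\|_*\le3C_R\varepsilon$ into its interior. With $\phi$ kept fixed, $\Psi$ is a continuous real polynomial in $(u_0,v)$. The implicit function theorem gives analytic dependence on the datum.

\emph{Step 3: uniqueness and smoothing.}
Let $u\in X^s$ be any solution. By dominated convergence, $\|u-W(t)u_0\|_{X^s([0,\tau])}\to0$ as $\tau\to0$. Hence $u-\phi$ lies in the above ball on some $[0,\tau]$, and there it equals the fixed point. The argument applies from any initial time $t_0$. Indeed, replacing $A$ by $A(t_0+\cdot)-A(t_0)$ preserves the hypotheses, and gives an equivalent $X^s$ norm by \eqref{cov} and \eqref{point}. This proves uniqueness. The smoothing property follows from Lemma \ref{XY} and \eqref{phys}.
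\end{proof}

\begin{proof}[Proof of Theorem \ref{nonlinear}(ii)]
Insert the Taylor expansion in $\epsilon$ of the solution with datum $\epsilon u_0$ into the Duhamel formula, viewed in $H^{s-1}$. The coefficient of $\epsilon$ is $W(t)u_0$, those of $\epsilon^2,\dots,\epsilon^d$ vanish, and that of $\epsilon^{d+1}$ is
\[
-\frac i{d+1}\,\DD\big[\theta\,e\cdot\nabla(W(t)u_0)^{d+1}\big].
\]
Its norm in $C([0,T];H^s)$ is therefore $O(\|u_0\|_s^{d+1})$. By polarization, for every $I=[t_0,t_1]$,
\begin{equation}\label{picard}
\Big\|\int_I\theta\,W(t)^{-1}e\cdot\nabla\big[(W(t)u_1)^d\,W(t)u_2\big]\,dt\Big\|_s\lesssim\|u_1\|_s^d\|u_2\|_s .
\end{equation}
Let $G(y)=e^{-|y|^2}$, $u_1=W(t_0)^{-1}G$ and $u_2=W(t_0)^{-1}G_z$. Then $\|u_2\|_s\|u_2\|_{-s}\lesssim1$. Pair the integral in \eqref{picard} with $u_2$ and integrate by parts. The term in which the derivative falls on the profile of $W(t)u_2$ is $O(\|\theta\|_{L^1})$. By \eqref{cov} we obtain
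\[
|e\cdot\xi|\,\Big|\int_I\theta(t)k_t(x_t)\,dt\Big|\lesssim1,
\]
where $x_t=x+2(A(t)-A(t_0))\xi$ and
\[
k_t(y)=\int\big(W(t,t_0)G\big)(y')^d\,\big|W(t,t_0)G\big|^2(y'-y)\,dy' .
\]

The function $k_{t_0}$ is a fixed positive Gaussian, say $k_{t_0}\ge c$ on the unit ball. Given $\epsilon>0$, we have $|k_t-k_{t_0}|\le\epsilon\la y\ra^{-n-1}$ on every sufficiently short $I$. Put
\[
B(\xi)=\sup_x\int_{\{t\in I:\ |x_t|\le1\}}\theta\,dt<\infty .
\]
Covering $\R^n$ by unit balls gives $\int_I\theta\la x_t\ra^{-n-1}dt\le C_nB(\xi)$. Taking the supremum in $x$, we get $|e\cdot\xi|(c-C_n\epsilon)B(\xi)\lesssim1$.

Fix $\epsilon=c/(2C_n)$. Summing over a finite partition of $[0,T]$ and over the basis yields \eqref{ball}, hence \eqref{C}. If $A(t)$ is a multiple of the identity, $B$ is radial and one vector $e$ is enough.
\end{proof}

\section{Final remarks}\label{sec5}

\noindent 1. \emph{Scalar modulations.} Let $A(t)=a(t)E$, with $a$ scalar and $E$ symmetric and invertible, of any signature. Then \eqref{C} says that the image of $\theta\,dt$ under $a$ has a bounded density. A Brownian path almost surely has a continuous, compactly supported local time \cite{T}. So the estimates of Theorem \ref{main} and Theorem \ref{nonlinear}(i) hold almost surely for white noise dispersion, with $\theta=1$, in every dimension.

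\medskip
\noindent 2. \emph{Infinitely many changes of sign.} If $g=a'$ is continuous with isolated zeros in $(0,T]$, the density at $y$ is $\sum_{a(t)=y}\theta(t)/|g(t)|$.

For $g=t^\alpha\sin\frac1t$ we have $a=t^{\alpha+2}\cos\frac1t+O(t^{\alpha+3})$. For large $k$, the function $a$ is monotone and changes sign on $[\frac1{(k+1)\pi},\frac1{k\pi}]$. So $\theta=t^\beta|g|$ satisfies \eqref{C} exactly when $\sum k^{-\beta}<\infty$, that is, when $\beta>1$.

For $g=t^\alpha(\frac12+\sin\frac1t)$ we have $a=\frac{t^{\alpha+1}}{2\alpha+2}+O(t^{\alpha+2})$. For small $t,t'$, the equality $a(t)=a(t')$ forces $|1/t-1/t'|\lesssim1$. By Rolle's theorem $a$ takes each value a bounded number of times, and $\theta=|g|$ satisfies \eqref{C}.

\medskip
\noindent 3. \emph{Different orders of degeneracy.} Let the second order part be $\sum_j\pm t^{\alpha_j}\partial_j^2$ with $\alpha_j\ge0$. Theorem \ref{linear} applies, with $\nu_j=\la\xi_j\ra$, when $|\partial_x^\gamma b_j|\le C_\gamma t^{\alpha_j}\la x_j\ra^{-\sigma}$ and $\sigma>1$. By Theorem \ref{sharp}, none of the exponents $\alpha_j$ in this condition can be lowered.

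\medskip
\noindent 4. \emph{Other gains.} Let $A'=t^\alpha I$ and $-1<\beta\le\alpha$. The largest $t^\beta dt$-measure of a set $\{|t^{\alpha+1}-y|\le r\}$ is comparable to $r^{(\beta+1)/(\alpha+1)}$ for small $r$. By Theorem \ref{free}, the optimal gain with the weight $t^\beta\la x\ra^{-\sigma}$ is $\frac{\beta+1}{2(\alpha+1)}$ derivatives. By Theorem \ref{linear}, this gain persists for every $b$ satisfying \eqref{H}.

\medskip
\noindent 5. \emph{What is not covered.} The principal part does not depend on $x$. Our necessary conditions concern the whole class of coefficients dominated by a weight, so an individual $b$ may do better. For instance, in the elliptic case \cite{D} needs no decay of the formally self-adjoint part of $b\cdot\nabla$. Finally, Lemma \ref{multi} allows factors $\nabla\bar u$. For large data these produce a linear term $c\cdot\nabla\bar u$, which Proposition \ref{inverse} does not treat.

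\appendix
\section{}

Throughout, $u\in\mathcal S'(\R^n)$. Constants depend only on the bounded sets of windows, on the temperance constants, and on $\mu$. The first lemma is standard in time-frequency analysis; see \cite[Chapter 11]{G}.

\begin{lemma}\label{A1}
Let $g$ and a measurable family $h[z]$, $z\in\R^{2n}$, lie in a bounded subset of $\mathcal S$, with $\|g\|_0=1$. Let $m$ be temperate.
\begin{itemize}
\item[(i)] For every $K$,
\begin{equation}\label{point}
|V_{h[z]}u(z)|\le C_K\int\la z-z'\ra^{-K}|V_gu(z')|\,dz',
\end{equation}
and $\|V_{h[z]}u(z)\|_{L^2(m)}\lesssim\|V_gu\|_{L^2(m)}$. If $m$ is $\rho$-temperate, the latter bound holds for the windows $h[z]^\rho$ and $g^\rho$, uniformly in $\rho\le1$.
\item[(ii)] If $\mu$ is a gain, then $\|V_g\mu(D)u\|_{L^2(m)}\sim\|\mu(\xi)V_gu\|_{L^2(m)}$.
\item[(iii)] If $m$ depends only on $x$, then $\|V_gu\|_{L^2(m)}^2\sim\int m|u|^2dx$.
\end{itemize}
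\end{lemma}

\begin{proof}
(i) The bound \eqref{point} follows from $u=V_g^*V_gu$ and $|\la g_{z'},h_z\ra|\le C_K\la z-z'\ra^{-K}$. Temperance and Young's inequality give the weighted bound. The last claim follows by scaling, because $V_{h^\rho}u^\rho(\rho x,\xi/\rho)=V_hu(x,\xi)$ and $m(\rho x,\xi/\rho)$ is temperate uniformly in $\rho$.

(ii) We have $\mu(D)g_z=(\mu(D+\xi)g)_z$, and the windows $\mu(\xi)^{-1}\mu(D+\xi)g$ are bounded in $\mathcal S$. So (i) gives one inequality. For the other, apply it to $1/\mu$, $m\mu^2$ and $\mu(D)u$.

(iii) By Plancherel the left side is $\iint m(x)|g(y-x)|^2|u(y)|^2dx\,dy$, and the integral of $m(x)|g(y-x)|^2$ in $x$ is comparable to $m(y)$.
\end{proof}

\begin{lemma}\label{A2}
Let $g,h$ lie in a bounded subset of $\mathcal S$, with $\|g\|_0=\|h\|_0=1$, and let $m$ be $\rho$-temperate. Then $\|V_{h^\rho}u\|_{L^2(m)}\sim\|V_gu\|_{L^2(m)}$, uniformly in $0<\rho\le1$.
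\end{lemma}

\begin{proof}
Let $g_1,g_2$ be $g,h^\rho$ in either order, and put $\mathcal T=V_{g_1}V_{g_2}^*$. Since $V_{g_1}u=\mathcal TV_{g_2}u$, it suffices to bound $\mathcal T$ on $L^2(m)$.

Let $Q_k=k+[0,1)^n$, $k\in\Z^n$. By Plancherel,
\[
\|\mathbf 1_{Q_k}(x)V_{g_i}u\|_{L^2}=\|p_{i,k}u\|_0,\qquad
p_{i,k}(y)^2=\int_{Q_k}|g_i(y-x)|^2dx\le C_K\la y-k\ra^{-2K}.
\]
Using this identity twice and taking adjoints, we get
\[
\|\mathbf 1_{Q_k}(x)\,\mathcal T\,\mathbf 1_{Q_{k'}}(x)\|_{L^2\to L^2}=\|p_{1,k}\,p_{2,k'}\|_{L^\infty}\lesssim\la k-k'\ra^{-K}.
\]
Both windows also satisfy $\int_{\rho|\eta|\ge r}|\widehat{g_i}|^2d\eta\le C_K\la r\ra^{-2K}$. So the same argument on the Fourier side gives
\[
\|\mathbf 1_{Q_l}(\rho\xi)\,\mathcal T\,\mathbf 1_{Q_{l'}}(\rho\xi)\|_{L^2\to L^2}\lesssim\la l-l'\ra^{-K}.
\]
The block of $\mathcal T$ between the boxes $Q_k\times\rho^{-1}Q_l$ and $Q_{k'}\times\rho^{-1}Q_{l'}$ obeys both bounds. Its norm is therefore $O(\la(k-k',l-l')\ra^{-K})$ for every $K$. The values of $m$ on these two boxes differ by a factor $O(\la(k-k',l-l')\ra^{N})$. Schur's test on $\Z^{2n}$ finishes the proof.
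\end{proof}

\begin{thebibliography}{MMT}

\bibitem[BT]{BT} I. Bejenaru and D. Tataru, \emph{Large data local solutions for the derivative NLS equation}, J. Eur. Math. Soc. 10 (2008), 957--985.

\bibitem[CG]{CG} K. Chouk and M. Gubinelli, \emph{Nonlinear PDEs with modulated dispersion I: Nonlinear Schr\"odinger equations}, Comm. Partial Differential Equations 40 (2015), 2047--2081.

\bibitem[CR]{CR} M. Cicognani and M. Reissig, \emph{Well-posedness for degenerate Schr\"odinger equations}, Evol. Equ. Control Theory 3 (2014), 15--33.

\bibitem[D]{D} S. Doi, \emph{Remarks on the Cauchy problem for Schr\"odinger-type equations}, Comm. Partial Differential Equations 21 (1996), 163--178.

\bibitem[FR]{FR} S. Federico and M. Ruzhansky, \emph{Smoothing and Strichartz estimates for degenerate Schr\"odinger-type equations}, Nonlinear Anal. 242 (2024), 113500.

\bibitem[FS]{FS} S. Federico and G. Staffilani, \emph{Smoothing effect for time-degenerate Schr\"odinger operators}, J. Differential Equations 298 (2021), 205--247; arXiv:2001.06708.

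\bibitem[G]{G} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem[IT]{IT} M. Ifrim and D. Tataru, \emph{Global solutions for cubic quasilinear Schr\"odinger flows in two and higher dimensions}, arXiv:2404.09970.

\bibitem[KI]{KI} K. Kato and S. Ito, \emph{Singularities for solutions to time dependent Schr\"odinger equations with sub-quadratic potential}, arXiv:1408.1478.

\bibitem[KPV]{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Smoothing effects and local existence theory for the generalized nonlinear Schr\"odinger equations}, Invent. Math. 134 (1998), 489--545.

\bibitem[KO]{KO} T. Kondo and M. Okamoto, \emph{A sharp criterion for well-posedness of semilinear Schr\"odinger equations on the real line}, arXiv:2610.21734.

\bibitem[MMT]{MMT} J. L. Marzuola, J. Metcalfe and D. Tataru, \emph{Quasilinear Schr\"odinger equations III: Large data and short time}, Arch. Ration. Mech. Anal. 242 (2021), 1119--1175.

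\bibitem[M]{M} S. Mizohata, \emph{On the Cauchy Problem}, Academic Press, 1985.

\bibitem[PT]{PT} B. Pineau and M. A. Taylor, \emph{Low regularity solutions for the general quasilinear ultrahyperbolic Schr\"odinger equation}, arXiv:2310.19221.

\bibitem[R]{R} T. Robert, \emph{Remarks on nonlinear dispersive PDEs with rough dispersion management}, arXiv:2410.23038.

\bibitem[TVV]{TVV} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998), 967--1000.

\bibitem[T]{T} H. F. Trotter, \emph{A property of Brownian motion paths}, Illinois J. Math. 2 (1958), 425--433.

\end{thebibliography}

\end{document}
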